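\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,tikz}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\sK}{\mathsf K}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\QSys}{\mathsf{QSys}}
\newcommand{\cut}{\,|\,}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{A short proof that Q-system completion is a 3-functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

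\begin{abstract}
The Q-system completion of a $\rm C^*/W^*$ 2-category is a unitary form of higher idempotent completion.
Chen and Penneys showed that it is a $\dag$ 3-functor and that it has a universal property.
We give a short proof of both theorems.
A single three-term identity shows that 2-transformations extend to the completion and that modifications extend uniquely.
The coherence data of the 3-functor, and all their axioms, are then inherited from the identity 3-functor.
\end{abstract}
\maketitle

\section{Introduction}

A 2-category can be completed by adjoining its separable algebras as new objects, with bimodules as the 1-cells between them.
Versions of this construction are due to Carqueville--Runkel \cite{CR16}, Douglas--Reutter \cite{DR18}, and Gaiotto--Johnson-Freyd \cite{GJF19}.
For a $\rm C^*/W^*$ 2-category $\cC$, the appropriate algebras are Longo's \emph{Q-systems} \cite{Lon94}.
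The resulting \emph{Q-system completion} $\iota_\cC:\cC\hookrightarrow\QSys(\cC)$ was developed by Chen, Hern\'andez Palomares, Jones, and Penneys \cite{CHJP22}, who also associated a $\dag$ 2-functor $\QSys(F)$ to each $\dag$ 2-functor $F$.

This article gives a new proof of the two main theorems of Chen and Penneys \cite{CP22}.
The first is the following.

\begin{thmalpha}\label{thm:A}
The assignments $\cC\mapsto\QSys(\cC)$ and $F\mapsto\QSys(F)$ extend to a $\dag$ 3-functor from the $\dag$ 3-category of $\rm C^*/W^*$ 2-categories to itself.
Its 1-compositors $\QSys(G)\circ\QSys(F)\Rightarrow\QSys(G\circ F)$ are identity transformations.
\end{thmalpha}

The proof in \cite[\S3.2]{CP22}, which builds on \cite[Prop.~A.6.3]{DR18}, defines $\QSys$ on transformations and modifications, constructs tensorators, and verifies their properties one at a time in a graphical calculus.
A further series of arguments \cite[\S4]{CP22} gives the second theorem.

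\begin{thmalpha}\label{thm:B}
Let $\cC,\cD$ be $\rm C^*/W^*$ 2-categories with $\cD$ Q-system complete. Then
\[
-\circ\iota_\cC:\Fun^\dag(\QSys(\cC)\to\cD)\longrightarrow\Fun^\dag(\cC\to\cD)
\]
is a $\dag$ 2-equivalence, and the lifts of any $F\in\Fun^\dag(\cC\to\cD)$ along $\iota_\cC$ form a 2-category equivalent to a point.
\end{thmalpha}

Without daggers, universal properties of this kind are proved by D\'ecoppet \cite{Dec22} and Kammermeier \cite{Kam26}, and Reutter and Zetto \cite{RZ26} obtain higher idempotent completion as a left adjoint using enriched $\infty$-categories.
In the unitary setting, the method of \cite[\S4]{CP22} is reused in \cite{CFHPS24}.
We use none of these results.

We derive both theorems from one extension property, Proposition \ref{prop:Extension}.
Its proof rests on the identity
\[
t_{kj}\,t_{ji}=t_{ki}
\]
of Lemma \ref{lem:Cocycle}, where $t_{ji}$ moves a 2-transformation from one marked point of a string of 1-cells to another.
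The identity has a one-line proof which does not depend on the order of the three points.
Different placements of the points give the projection that defines the extended transformation, the unitarity and the monoidality of that transformation, and its uniqueness.
Theorem \ref{thm:A} then needs no tensorator to be constructed and no 3-functor axiom to be computed.
This also takes care of the naturators of the 1-compositor, which compare $\QSys(\psi)\circ\QSys(\varphi)$ with $\QSys(\psi\circ\varphi)$.

Several ingredients are borrowed.
Condensations come from \cite{GJF19}, and they are used to extend modifications in \cite[\S4.2]{CP22}.
Our formula for the extended transformation specializes to that of \cite{CP22}; see Remark \ref{rem:Compare}.
Deducing coherence from the uniqueness of lifts is a familiar device; see for example \cite{GG09,Shu10}.
What we add is the reduction to Lemma \ref{lem:Cocycle}, together with an arrangement (Construction \ref{const:Plus}) in which this device applies with strict equalities.

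\section{Preliminaries}

By a \emph{2-category} we mean a bicategory \cite{JY21}.
For $\rm C^*/W^*$ 2-categories see \cite[\S2.1]{CHJP22}.
We always require that every projection 2-cell $p$ splits as $p=ww^\dag$ with $w$ an isometry.
Direct sums of 1-cells play no role and may be required or not.
In the $\rm W^*$ case, all 2-functors are normal.
A 2-subcategory is \emph{full} if it contains all 1-cells and 2-cells between its objects.

\begin{nota}\label{nota:Words}
The 1-composition $\otimes$ in a 2-category is read from left to right.
Vertical composition of 2-cells is written as juxtaposition and read from right to left.
A \emph{word} $W=X_1\cdots X_n$ is a composable string of 1-cells, possibly the empty string $\emptyset$ at an object.
A 2-cell between words is a 2-cell between their composites.
For a 2-functor $F$, we put $F(W):=F(X_1)\cdots F(X_n)$.
For $f:V\Rightarrow W$, the symbol $F(f):F(V)\Rightarrow F(W)$ includes the necessary coheretors of $F$.
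By coherence for 2-categories and 2-functors \cite[Ch.~2]{Gur13}, we may compute with words as if everything were strict.
\end{nota}

\subsection{The 2-category \texorpdfstring{$\Fun^\dag(\cA\to\cB)$}{Fun(A,B)}}

A \emph{$\dag$ 2-functor} is linear and $\dag$-preserving on 2-cells and has unitary coheretors.
In terms of words, a \emph{$\dag$ 2-transformation} $\varphi:F\Rightarrow G$ consists of 1-cells $\varphi_a:F(a)\to G(a)$ and unitaries $\varphi_W:F(W)\varphi_b\Rightarrow\varphi_aG(W)$ for $W:a\to b$, which are natural in $W$ and satisfy
\begin{equation}\label{eq:Transformation}
\varphi_{VW}=(\varphi_V\otimes1)(1\otimes\varphi_W),\qquad\qquad\varphi_\emptyset=\id.
\end{equation}
A \emph{modification} $n:\varphi\Rrightarrow\psi$ is a uniformly bounded family $n_a:\varphi_a\Rightarrow\psi_a$ with $(n_a\otimes1)\varphi_W=\psi_W(1\otimes n_b)$.

These are the cells of $\Fun^\dag(\cA\to\cB)$.
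As $\varphi_W$ and $\psi_W$ are unitary, $(n_a^\dag)_a$ is again a modification.
The modifications form a norm closed (respectively weak* closed) subspace of the $\ell^\infty$-product of the spaces $\cB(\varphi_a\Rightarrow\psi_a)$.
All operations, including the splitting of projections, are performed componentwise.
Hence $\Fun^\dag(\cA\to\cB)$ is again $\rm C^*/W^*$, as observed in \cite[\S2.2]{CP22}.

\subsection{The 3-category of \texorpdfstring{$\rm C^*/W^*$}{C*/W*} 2-categories}

Let $\sK$ be the $\dag$ 3-category of $\rm C^*$ 2-categories, or that of $\rm W^*$ 2-categories.
Its hom 2-categories are the $\Fun^\dag(\cA\to\cB)$, and its remaining structure is that of the tricategory of bicategories \cite[\S5.1]{Gur13}.
For instance, given $\varphi:F\Rightarrow F'$ and $\psi:G\Rightarrow G'$, we have $(\psi\circ\varphi)_a=G(\varphi_a)\otimes\psi_{F'(a)}$, and the interchanger has components $\psi_{\varphi_a}$.
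We need two features of this definition.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K:Strict}
Composition of 2-functors is strictly associative and unital, and all coherence 3-morphisms are unitary.
\item\label{K:Local}
All compositions and coherence cells are defined componentwise.
They therefore commute strictly with restriction to full 2-subcategories preserved by the 2-functors involved.
\end{enumerate}

\subsection{3-functors}\label{sec:3Functors}

A \emph{3-functor} $\Phi$ is a trihomomorphism in the sense of \cite[\S4.3]{Gur13}.
Sorted by dimension, its data are:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:Cells}
an assignment on objects and on 1-, 2-, and 3-morphisms, respecting sources and targets;
\item\label{F:Two}
2-morphisms $\Phi(G)\circ\Phi(F)\Rightarrow\Phi(G\circ F)$ and $1_{\Phi(\cA)}\Rightarrow\Phi(1_\cA)$, called the \emph{1-compositors}, together with 2-morphisms in the opposite directions;
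\item\label{F:Three}
invertible 3-morphisms, namely the tensorators $\Phi(\varphi)\otimes\Phi(\psi)\Rrightarrow\Phi(\varphi\otimes\psi)$ and $1_{\Phi(F)}\Rrightarrow\Phi(1_F)$, naturators, units, and counits for the cells in \ref{F:Two}, an associator, and two unitors.
\end{enumerate}
The axioms say that $\Phi$ is a 2-functor on each hom 2-category, that the 1-compositors form adjoint equivalence 2-transformations, and that the associator and unitors are modifications satisfying two coherence equations.
Only the shape of this definition will matter.
\emph{Each cell in \ref{F:Three} goes between prescribed composites of cells from \ref{F:Cells}, \ref{F:Two}, and the ambient 3-category, and each axiom is an equation between parallel 3-morphisms.}

We call $\Phi$ a \emph{$\dag$ 3-functor} if it is linear and $\dag$-preserving on 3-morphisms and the cells in \ref{F:Three} are unitary.
The identity of $\sK$ is an example, with identity transformations in \ref{F:Two}.

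\section{Q-system completion as a 3-functor}

We recall the definition of $\QSys(\cC)$, extend 2-functors, transformations, and modifications to it, and then prove Theorem \ref{thm:A}.

\subsection{Q-systems and their bimodules}

\begin{defn}[{\cite[\S3]{CHJP22}}]
A \emph{Q-system} in $\cC$ is a 1-cell $Q:b\to b$ with an associative multiplication $m:QQ\Rightarrow Q$ and a unit $\eta:\emptyset\Rightarrow Q$ such that
\[
(m\otimes1)(1\otimes m^\dag)=m^\dag m=(1\otimes m)(m^\dag\otimes1),\qquad\qquad mm^\dag=\id.
\]
A \emph{$P$--$Q$ bimodule} is a 1-cell $X$ with commuting, associative, unital actions $\lambda_X:PX\Rightarrow X$ and $\rho_X:XQ\Rightarrow X$ such that
\[
(m\otimes1)(1\otimes\lambda_X^\dag)=\lambda_X^\dag\lambda_X=(1\otimes\lambda_X)(m^\dag\otimes1),\qquad\qquad\lambda_X\lambda_X^\dag=\id,
\]
and symmetrically for $\rho_X$.
Q-systems, bimodules, and intertwiners form the $\rm C^*/W^*$ 2-category $\QSys(\cC)$.
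The identity 1-cell of $Q$ is $Q$ itself.
The composite $X\otimes_QY$ is given by a bimodular coisometry
\[
u=u_{X,Y}:XY\Rightarrow X\otimes_QY\qquad\text{with}\qquad u^\dag u=(1\otimes\lambda_Y)(\rho_X^\dag\otimes1).
\]
The 1-composite of intertwiners, the associator $\alpha$, and the unitors $\lambda^P,\rho^Q$ are determined by
\begin{equation}\label{eq:QSys}
(f\otimes_Qg)u=u(f\otimes g),\qquad
\alpha\,u(u\otimes1)=u(1\otimes u),\qquad
\lambda^P_Xu=\lambda_X,\qquad
\rho^Q_Xu=\rho_X.
\end{equation}
\end{defn}

A trivial Q-system $1_b$ can only act by unitors, and we take $u=\id$ when composing over it.
Then $b\mapsto1_b$ defines a strict $\dag$ 2-functor $\iota_\cC$, which is an isomorphism of $\cC$ onto a full 2-subcategory of $\QSys(\cC)$.

\begin{defn}[{cf.~\cite{GJF19}}]
Let $\cA$ be a full 2-subcategory of a $\rm C^*/W^*$ 2-category $\cB$.
An \emph{$\cA$-condensation} of an object $e\in\cB$ is a triple $c=(L_c,R_c,v_c)$, where $L_c:e\to a$ and $R_c:a\to e$ are words with $a\in\cA$, and $v_c:\emptyset\Rightarrow L_cR_c$ is an isometry.
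Each $e\in\cA$ has the \emph{trivial} condensation $(\emptyset,\emptyset,\id)$.
We call $\cA$ \emph{dominant} if every object of $\cB$ has an $\cA$-condensation.
\end{defn}

The image of $\iota_\cC$ is dominant, because a Q-system $Q:b\to b$ has the condensation
\begin{equation}\label{eq:Condensation}
({}_QQ_{1_b},\ {}_{1_b}Q_Q,\ m^\dag).
\end{equation}
Indeed, the Q-system axioms say that $m^\dag$ is an isometric $Q$--$Q$ intertwiner.

\subsection{Construction on 1-morphisms}

A 2-functor need not preserve trivial Q-systems strictly, since $F(1_b)$ may differ from $1_{F(b)}$.
We avoid this difficulty by keeping a separate copy of $\cC$.

\begin{construction}\label{const:Plus}
Let $\cC^+$ be $\QSys(\cC)$ with a second copy of each object $1_b$ adjoined, and name this copy $b$.
Thus $\cC$ and $\QSys(\cC)$ are disjoint full 2-subcategories of $\cC^+$, and $\cC$ is dominant by \eqref{eq:Condensation}.

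Given a $\dag$ 2-functor $F:\cC\to\cD$, we define $F^+:\cC^+\to\cD^+$ by applying $F$ to everything:
\[
b\mapsto F(b),\qquad(Q,m,\eta)\mapsto(F(Q),F(m),F(\eta)),\qquad(X,\lambda,\rho)\mapsto(F(X),F(\lambda),F(\rho)),
\]
and $f\mapsto F(f)$ on intertwiners.
At an end of $X$ which is an object of $\cC$, there is no action to transport.
Since $F$ preserves $\dag$ and both compositions of 2-cells between words, it preserves the axioms above, and $F(u_{X,Y})$ is a bimodular coisometry with the same initial projection as $u_{F(X),F(Y)}$.
So there is a unique unitary intertwiner $\mu^F_{X,Y}$ with
\begin{equation}\label{eq:Mu}
\mu^F_{X,Y}\,u_{F(X),F(Y)}=F(u_{X,Y}).
\end{equation}
We take $\mu^F$ as the composition coheretor of $F^+$.
The unit coheretor is that of $F$ at objects of $\cC$, and the identity at Q-systems.
Then $F^+$ restricts to $F$ on $\cC$.
Its restriction to $\QSys(\cC)$ is by definition $\QSys(F)$ \cite[Const.~3.29]{CHJP22}.
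\end{construction}

\begin{lem}\label{lem:Plus}
Each $F^+$ is a $\dag$ 2-functor. Moreover, $(G\circ F)^+=G^+\circ F^+$ and $(1_\cC)^+=1_{\cC^+}$.
\end{lem}
\begin{proof}
On 2-cells, $F^+$ is $F$, so it is linear, $\dag$-preserving, and normal in the $\rm W^*$ case.
Coisometries can be cancelled on the right, so we check each axiom after precomposing with one, using \eqref{eq:QSys} and \eqref{eq:Mu}.
Precomposed with $u$, both sides of the naturality equation for $\mu^F$ become $F(u(f\otimes g))$.
Precomposed with $u(u\otimes1)$, the two sides of the associativity axiom become $F(\alpha\,u(u\otimes1))$ and $F(u(1\otimes u))$, which are equal.
Precomposed with $u$, both sides of a unit axiom at a Q-system become $F(\lambda_X)$, or both become $F(\rho_X)$.
At objects of $\cC$, the unit axioms are those of $F$.

Finally, $G^+\circ F^+$ and $(G\circ F)^+$ agree on cells and on unit coheretors.
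Their composition coheretors agree by \eqref{eq:Mu}, since $G(\mu^F)\mu^Gu=G(\mu^Fu)=G(F(u))$.
Equation \eqref{eq:Mu} also gives $\mu^{1_\cC}=\id$.
\end{proof}

\subsection{Constructions on 2-morphisms and 3-morphisms}

In this subsection, $\cB$ and $\cD$ are $\rm C^*/W^*$ 2-categories, $\cA\subseteq\cB$ is full, and $F,G:\cB\to\cD$ are $\dag$ 2-functors.
We start from a $\dag$ 2-transformation $\gamma:F|_\cA\Rightarrow G|_\cA$.

\begin{nota}
If $U$ and $V$ are words in $\cB$ which meet at an object $a\in\cA$, we write
\[
U\cut V:=F(U)\,\gamma_a\,G(V).
\]
A 2-cell of $\cB$ acts on a subword of $U$ through $F$, and on a subword of $V$ through $G$.
If a word $W$ begins and ends in $\cA$, then its composite lies in $\cA$ by fullness, so $\gamma_W$ is defined.
We call the unitary
\[
1\otimes\gamma_W\otimes1:\ UW\cut V\Longrightarrow U\cut WV
\]
and its inverse \emph{slides}.
They obey two rules.
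\begin{enumerate}[label=(S\arabic*)]
\item\label{S:Compose}
Sliding the bar from one position to a second and then to a third is the same as sliding it directly to the third.
This holds for any order of the positions, by \eqref{eq:Transformation}.
\item\label{S:Commute}
A slide commutes with any 2-cell of $\cB$ acting within $U$, within $W$, or within $V$.
For $W$ this is naturality of $\gamma$, and for $U$ and $V$ it is the interchange law.
\end{enumerate}
\end{nota}

\begin{construction}
Take a word $W$ in $\cB$ and place finitely many \emph{marks} between its letters or at its ends.
Marks in the same place are given a left-to-right order.
Suppose that each mark $i$ carries an $\cA$-condensation $(L_i,R_i,v_i)$ of the object at which it sits.
Let $W_i$ be the result of inserting $L_i\cut R_i$ at $i$ and ignoring the other marks.
For $i\neq j$, define
\[
t_{ji}:=v_i^\dag\,s_{ji}\,v_j:\ W_i\Longrightarrow W_j.
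\]
Here $v_j$ inserts $L_jR_j$ at $j$, the slide $s_{ji}$ takes the bar from the middle of $L_iR_i$ to the middle of $L_jR_j$, and $v_i^\dag$ deletes $L_iR_i$.
Since $s_{ij}=s_{ji}^\dag$, we have $t_{ij}=t_{ji}^\dag$.
\end{construction}

\begin{lem}\label{lem:Cocycle}
For three distinct marks $i,j,k$ in any order, $t_{kj}\,t_{ji}=t_{ki}$.
\end{lem}
\begin{proof}
Insertions and deletions at different marks commute by the interchange law.
By \ref{S:Commute}, an insertion or deletion at one mark also commutes with a slide between the other two.
Hence, using \ref{S:Compose} and $v_j^\dag v_j=\id$,
\[
t_{kj}t_{ji}
=v_j^\dag s_{kj}v_k\,v_i^\dag s_{ji}v_j
=v_i^\dag v_j^\dag\,s_{kj}s_{ji}\,v_jv_k
=v_i^\dag v_j^\dag\,s_{ki}\,v_jv_k
=v_i^\dag s_{ki}v_k
=t_{ki}.\qedhere
\]
\end{proof}

\begin{construction}\label{const:Split}
For an $\cA$-condensation $c$, put $T_c:=L_c\cut R_c$.
Mark the left end of a word $W$ with $c$ and the right end with $d$.
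Moving the bar from right to left gives
\[
t^W_{c,d}:=\quad
\vcenter{\hbox{\begin{tikzpicture}[scale=.85]
\draw[thick,red] (0,-1) node[below,black]{$\scriptstyle W$} -- (0,1) node[above,black]{$\scriptstyle W$};
\draw[thick,blue] (-1.7,1) node[above,black]{$\scriptstyle L_c$} -- (-1.7,.1) arc (-180:0:.55) -- (-.6,1) node[above,black]{$\scriptstyle R_c$};
\draw[thick,blue] (.6,-1) node[below,black]{$\scriptstyle L_d$} -- (.6,-.1) arc (180:0:.55) -- (1.7,-1) node[below,black]{$\scriptstyle R_d$};
\draw[very thick] (1.15,-1) node[below]{$\scriptstyle\gamma$} -- (1.15,-.6) .. controls (1.15,-.1) and (-1.15,.1) .. (-1.15,.6) -- (-1.15,1) node[above]{$\scriptstyle\gamma$};
\node at (-1.15,-.7) {$\scriptstyle v_c$};
\node at (1.15,.75) {$\scriptstyle v_d^\dag$};
\end{tikzpicture}}}
\quad:\ F(W)\,T_d\Longrightarrow T_c\,G(W),
\]
where $F$ is applied to the left of the black strand and $G$ to its right.
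This 2-cell is natural in $W$ by \ref{S:Commute}.
Set $p_c:=t^\emptyset_{c,c}$.
We apply Lemma \ref{lem:Cocycle} to three marked words, writing $\bullet_c$ for a mark carrying $c$ and numbering the marks from the left:
\begin{alignat}{3}
&\bullet_c\,V\bullet_{c'}W\,\bullet_{c''}&\qquad\quad t_{12}t_{23}&=t_{13}:&\qquad\quad
(t^V_{c,c'}\otimes1)(1\otimes t^W_{c',c''})&=t^{VW}_{c,c''},\label{eq:Monoidal}\\
&\bullet_c\,W\bullet_d\,\bullet_d& t_{21}t_{13}&=t_{23}:&
(t^W_{c,d})^\dag\,t^W_{c,d}&=1\otimes p_d,\label{eq:Initial}\\
&\bullet_c\,\bullet_c\,W\,\bullet_d& t_{13}t_{32}&=t_{12}:&
t^W_{c,d}\,(t^W_{c,d})^\dag&=p_c\otimes1.\label{eq:Final}
\end{alignat}
Taking $W=\emptyset$ and $d=c$ in \eqref{eq:Initial} gives $p_c^\dag p_c=p_c$, so $p_c$ is a projection.
Choose a 1-cell $\gamma_c$ and an isometry $w_c:\gamma_c\Rightarrow T_c$ with $w_cw_c^\dag=p_c$.
By \eqref{eq:Initial} and \eqref{eq:Final}, $t^W_{c,d}$ is a partial isometry whose compression
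\[
\gamma^W_{c,d}:=(w_c^\dag\otimes1)\,t^W_{c,d}\,(1\otimes w_d):\ F(W)\,\gamma_d\Longrightarrow\gamma_c\,G(W)
\]
is unitary.
These unitaries are natural in $W$, and by \eqref{eq:Monoidal} and the definition of $p_c$,
\begin{equation}\label{eq:Split}
(\gamma^V_{c,c'}\otimes1)(1\otimes\gamma^W_{c',c''})=\gamma^{VW}_{c,c''},\qquad\qquad\gamma^\emptyset_{c,c}=\id.
\end{equation}
If $c$ is the trivial condensation of $a\in\cA$, then $T_c=\gamma_a$ and $p_c=\id$, and we choose $w_c=\id$.
Thus $\gamma^W_{c,d}=\gamma_W$ when $c$ and $d$ are both trivial.
\end{construction}

\begin{prop}\label{prop:Extension}
Suppose $\cA\subseteq\cB$ is full and dominant.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item
Every $\dag$ 2-transformation $\gamma:F|_\cA\Rightarrow G|_\cA$ is the restriction of a $\dag$ 2-transformation $\widetilde\gamma:F\Rightarrow G$.
\item
For $\dag$ 2-transformations $\varphi,\psi:F\Rightarrow G$, every modification $\varphi|_\cA\Rrightarrow\psi|_\cA$ is the restriction of a unique modification $\varphi\Rrightarrow\psi$.
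\end{enumerate}
\end{prop}
\begin{proof}
Choose an $\cA$-condensation $c(e)$ of each $e\in\cB$, taking the trivial one when $e\in\cA$.

(1) Put $\widetilde\gamma_e:=\gamma_{c(e)}$ and $\widetilde\gamma_W:=\gamma^W_{c(e),c(e')}$ for $W:e\to e'$.
By \eqref{eq:Split}, this is a $\dag$ 2-transformation, and it restricts to $\gamma$.

(2) A modification $n:\gamma\Rrightarrow\gamma'$ acts on $U\cut V$ by $1\otimes n_a\otimes1$.
This action commutes with the 2-cells of $\cB$ and intertwines the slides of $\gamma$ and $\gamma'$.
It therefore intertwines all the $t^W_{c,d}$, including the $p_c$.
So, writing $w'$ for the isometries chosen for $\gamma'$, the compressions
\begin{equation}\label{eq:Modification}
\widetilde n_e:=(w'_{c(e)})^\dag\,(1\otimes n_a\otimes1)\,w_{c(e)}
\end{equation}
form a modification $\widetilde n:\widetilde\gamma\Rrightarrow\widetilde{\gamma'}$.
It restricts to $n$, and $\|\widetilde n_e\|\le\|n\|$.

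Now let $\gamma=\varphi|_\cA$, and run Construction \ref{const:Split} for $\varphi$ itself, with $\cB$ in place of $\cA$.
On $\cA$-condensations this gives the same $T_c$ and $t^W_{c,d}$ as for $\gamma$, and we keep the same $w_c$.
In addition, every $e\in\cB$ now has a trivial condensation, which we denote by $e$.
By \eqref{eq:Split}, the unitaries $\theta^\varphi_e:=\varphi^\emptyset_{c(e),e}:\varphi_e\Rightarrow\widetilde\gamma_e$ satisfy
\[
(\theta^\varphi_e\otimes1)\,\varphi_W=\varphi^W_{c(e),e'}=\widetilde\gamma_W\,(1\otimes\theta^\varphi_{e'}).
\]
Hence $\theta^\varphi:\varphi\Rrightarrow\widetilde\gamma$ is a unitary modification, and it is the identity on $\cA$.
Define $\theta^\psi$ in the same way.
Then any $n:\varphi|_\cA\Rrightarrow\psi|_\cA$ has the extension $(\theta^\psi)^\dag\,\widetilde n\,\theta^\varphi$.
Conversely, an extension $n'$ of $n$ intertwines the 2-cells $t^\emptyset_{c(e),e}$ of $\varphi$ and $\psi$, by the previous paragraph applied to $\cB$.
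Compressing gives $\theta^\psi n'=\widetilde n\,\theta^\varphi$, which determines $n'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Let $\sK^+$ have the same objects and 1-morphisms as $\sK$.
Its 2-morphisms $F\Rightarrow G$ are the $\dag$ 2-transformations $F^+\Rightarrow G^+$, and its 3-morphisms are the modifications between these.
By Lemma \ref{lem:Plus} and \ref{K:Strict}, the operations and coherence cells of $\sK$ make $\sK^+$ a $\dag$ 3-category.
Restricting from $\cC^+$ to $\cC$, respectively to $\QSys(\cC)$, defines maps
\[
\sK\xleftarrow{\ \ r\ \ }\sK^+\xrightarrow{\ \ q\ \ }\sK,
\]
which by \ref{K:Local} strictly preserve all operations, coherence cells, and daggers.
On objects and 1-morphisms, $q$ is $\QSys$ and $r$ is the identity.
Apply Proposition \ref{prop:Extension} to $\cC\subset\cC^+$ and $F^+,G^+:\cC^+\to\cD^+$, noting that $\cD$ is full in $\cD^+$.
It shows that $r$ is surjective on 2-morphisms, and bijective on the 3-morphisms between any two parallel 2-morphisms.

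We now lift the identity 3-functor of $\sK$ through $r$ to a 3-functor $\Sigma:\sK\to\sK^+$, following the list in \S\ref{sec:3Functors}.
For \ref{F:Cells}, let $\Sigma$ be the identity on objects and 1-morphisms, and put $\Sigma(\varphi):=\widetilde\varphi$ and $\Sigma(n):=\widetilde n$.
By \eqref{eq:Modification}, $\Sigma$ is linear and $\dag$-preserving on 3-morphisms, and normal in the $\rm W^*$ case.
For \ref{F:Two}, take identity transformations.

The source and target of each cell required in \ref{F:Three} are now defined.
Since $r$ is strict, it sends them to the source and target of the corresponding cell of the identity 3-functor.
We take the unique lift of that cell.
The lift is unitary, because $r$ preserves $\dag$ and is injective on parallel 3-morphisms.
Each axiom for $\Sigma$ is an equation between parallel 3-morphisms, and $r$ sends it to the same axiom for the identity 3-functor.
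By injectivity again, every axiom holds.

Thus $\Sigma$ is a $\dag$ 3-functor.
Applying the strict map $q$ to all of its data gives the desired $\dag$ 3-functor $\QSys:=q\circ\Sigma$.
\qed

\begin{rem}\label{rem:Compare}
Let $\varphi:F\Rightarrow G$ be a 2-morphism of $\sK$, and let $c$ be the condensation \eqref{eq:Condensation}.
Identifying $R_cL_c=Q\otimes_QQ$ with $Q$, we get $T_c=F(Q)\,\varphi_b\,G(Q)$ and
\[
p_c=(1\otimes1\otimes G(m))\,(1\otimes\varphi_Q\otimes1)\,(F(m^\dag)\otimes1\otimes1).
\]
For a bimodule $X$, the 2-cell $t^X_{c,d}$ is given by the same formula with $\rho_X$, $\varphi_X$, $\lambda_X^\dag$ in place of $m$, $\varphi_Q$, $m^\dag$.
So with these condensations, $\QSys(\varphi)$ and $\QSys(n)$ are the transformation and the modification defined in \cite[\S3.2]{CP22}.
\end{rem}

\section{The universal property of Q-system completion}

Proposition \ref{prop:Extension} already contains most of Theorem \ref{thm:B}.
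We recall the terms in its statement and finish the proof.

\subsection{Equivalences and lift 2-categories}

A \emph{unitary equivalence} in a $\rm C^*/W^*$ 2-category is a 1-cell which is invertible up to unitary 2-cells.
By polar decomposition, every equivalence is one, and is part of an adjoint equivalence with unitary unit and counit.
A $\dag$ 2-functor is a \emph{$\dag$ 2-equivalence} if it is fully faithful on 2-cells, surjective on 1-cells in each hom category up to unitaries, and surjective on objects up to unitary equivalence.
We call $\cD$ \emph{Q-system complete} if $\iota_\cD$ is a $\dag$ 2-equivalence.

In that case, there is a $\dag$ 2-functor $J:\QSys(\cD)\to\cD$ with a unitary equivalence $J\circ\iota_\cD\simeq1_\cD$.
This is the usual inverse of a biequivalence \cite[Thm.~7.4.1]{JY21}: choose a unitary adjoint equivalence between each Q-system and a trivial one, and conjugate by these.
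The coheretors of $J$ are built from the unitary units and counits.
On 2-cells $J$ acts by whiskering, so it is $\dag$-preserving, and normal in the $\rm W^*$ case.

\begin{defn}
A \emph{lift} of $F:\cC\to\cD$ along $\iota_\cC$ is a $\dag$ 2-functor $A:\QSys(\cC)\to\cD$ with a unitary equivalence $\sigma:F\Rightarrow A\circ\iota_\cC$.
A 1-morphism of lifts $(A,\sigma)\to(B,\tau)$ is a $\dag$ 2-transformation $\varphi:A\Rightarrow B$ with a unitary modification $n:\tau\Rrightarrow\sigma\otimes(\varphi\circ\iota_\cC)$.
A 2-morphism $(\varphi,n)\Rightarrow(\varphi',n')$ is a modification $k:\varphi\Rrightarrow\varphi'$ with $(1_\sigma\otimes(k\circ\iota_\cC))\,n=n'$.
\end{defn}

\subsection{Proof of Theorem \ref{thm:B}}

Precomposition with $\iota_\cC$ is restriction to a full dominant 2-subcategory of $\QSys(\cC)$.
By Proposition \ref{prop:Extension}, it is surjective on 1-cells in each hom category and fully faithful on 2-cells.

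For objects, let $F:\cC\to\cD$ be a $\dag$ 2-functor.
The two embeddings $\cC\to\cC^+$ given by $b\mapsto b$ and $b\mapsto1_b$ are unitarily equivalent, via the identity 1-cells between the two copies of each object.
Compose them with $F^+$, and then with the strict $\dag$ 2-functor $\cD^+\to\QSys(\cD)$ which identifies the two copies.
This gives $\iota_\cD\circ F\simeq\QSys(F)\circ\iota_\cC$, and so
\[
F\ \simeq\ J\circ\iota_\cD\circ F\ \simeq\ (J\circ\QSys(F))\circ\iota_\cC.
\]
Hence $-\circ\iota_\cC$ is a $\dag$ 2-equivalence, and every $F$ has a lift.

Finally, let $(A,\sigma)$ and $(B,\tau)$ be two lifts of $F$.
Since $\sigma$ is a unitary equivalence, the $\dag$ functor $H(\varphi):=\sigma\otimes(\varphi\circ\iota_\cC)$, from transformations $A\Rightarrow B$ to transformations $F\Rightarrow B\circ\iota_\cC$, is fully faithful and surjective up to unitaries.
So there is a 1-morphism $(\varphi,n):(A,\sigma)\to(B,\tau)$.
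Given another one $(\varphi',n')$, there is exactly one $k$ with $H(k)=n'n^\dag$, and it is unitary.
The 2-category of lifts is thus nonempty and has contractible hom categories, so it is equivalent to a point.
\qed

{\footnotesize
\begin{thebibliography}{CFHPS24}

\bibitem[CR16]{CR16}
N.~Carqueville and I.~Runkel, \emph{Orbifold completion of defect bicategories}, Quantum Topol. \textbf{7} (2016), 203--279.

\bibitem[CFHPS24]{CFHPS24}
Q.~Chen, G.~Ferrer, B.~Hungar, D.~Penneys, and S.~Sanford, \emph{Manifestly unitary higher Hilbert spaces}, arXiv:2410.05120.

\bibitem[CHJP22]{CHJP22}
Q.~Chen, R.~Hern\'andez Palomares, C.~Jones, and D.~Penneys, \emph{Q-system completion for $\rm C^*$ 2-categories}, J. Funct. Anal. \textbf{283} (2022), arXiv:2105.12010.

\bibitem[CP22]{CP22}
Q.~Chen and D.~Penneys, \emph{Q-system completion is a 3-functor}, Theory Appl. Categ. \textbf{38} (2022). Section numbers refer to the 2021 arXiv preprint.

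\bibitem[D\'ec22]{Dec22}
T.~D.~D\'ecoppet, \emph{Multifusion categories and finite semisimple 2-categories}, J. Pure Appl. Algebra \textbf{226} (2022), arXiv:2012.15774.

\bibitem[DR18]{DR18}
C.~L.~Douglas and D.~J.~Reutter, \emph{Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.

\bibitem[GJF19]{GJF19}
D.~Gaiotto and T.~Johnson-Freyd, \emph{Condensations in higher categories}, arXiv:1905.09566.

\bibitem[GG09]{GG09}
R.~Garner and N.~Gurski, \emph{The low-dimensional structures formed by tricategories}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009), arXiv:0711.1761.

\bibitem[Gur13]{Gur13}
N.~Gurski, \emph{Coherence in three-dimensional category theory}, Cambridge Tracts in Mathematics 201, Cambridge University Press, 2013.

\bibitem[JY21]{JY21}
N.~Johnson and D.~Yau, \emph{2-dimensional categories}, Oxford University Press, 2021, arXiv:2002.06055.

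\bibitem[Kam26]{Kam26}
T.~Kammermeier, \emph{Bicategorical idempotent completion}, arXiv:2609.13788.

\bibitem[Lon94]{Lon94}
R.~Longo, \emph{A duality for Hopf algebras and for subfactors. I}, Comm. Math. Phys. \textbf{159} (1994), 133--150.

\bibitem[RZ26]{RZ26}
D.~Reutter and M.~Zetto, \emph{Cauchy completeness and dualizability in higher category theory}, arXiv:2612.51052.

\bibitem[Shu10]{Shu10}
M.~Shulman, \emph{Constructing symmetric monoidal bicategories}, arXiv:1004.0993.

\end{thebibliography}
}
\end{document}
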